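\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Sub-Finsler geometry in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the local equivalence problem for sub-Finsler metrics on bracket-generating distributions of any rank and dimension, singular points included, by constructing canonical coframings on principal bundles over the indicatrix bundle. We also show that a sub-Riemannian metric of bounded step has a canonical smooth Riemannian extension, and we give a homogeneous example which marks the limits of the theory.
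\end{abstract}

\maketitle

\section{Introduction}

A basic question about two optimal control problems is whether they are the same problem written in different variables. Consider a system
\[
\dot x=u^1X_1(x)+\dots+u^sX_s(x)
\]
on an $n$-manifold $\cX$, where the vector fields $X_i$ span a distribution $D$ of rank $s\ge2$, and suppose that the cost of a trajectory is its length for a family of norms on $D$. We say that $D$ has \emph{step at most $r$} if the brackets of the $X_i$ of length at most $r$ span every tangent space. Near any point, a bracket-generating distribution has step at most $r$ for some $r$. Since our question is local, we fix $n,s,r$ once and for all.

\begin{definition}
Let $D$ have rank $s$ and step at most $r$. A \emph{sub-Finsler metric} is a smooth function $F>0$ on $D\setminus 0$, positively homogeneous of degree one, such that the fiberwise Hessian $g_u$ of $\frac12F^2$ is positive definite at every $u$. Its \emph{indicatrix bundle} is $\Sigma=\{F=1\}$. If $F$ is only required to be defined on an open cone in $D\setminus0$, we call $\Sigma$ a \emph{micro-local sub-Finsler structure}. An \emph{equivalence} is a diffeomorphism $\Phi$ with $\Phi_*\Sigma=\Sigma'$. Equivalence of germs at points $u\in\Sigma$, $u'\in\Sigma'$ is defined in the same way.
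\end{definition}

A construction will be called \emph{canonical} if it commutes with local equivalences. Clelland and Moseley \cite{CM} solved the equivalence problem when $n=3$ and $D$ is a contact distribution. They produced a canonical coframing $(\eta^1,\eta^2,\eta^3,\phi)$ on a double cover of $\Sigma$, whose structure functions are a complete set of invariants. Their solution has two notable features: it is micro-local, and its structure group is compact. They named higher dimensions and singularities as subjects for further study. The simplest singularity already shows that a different construction is needed.

\begin{example}\label{martinet}
On $\R^3$ let $\partial_x$ and $\partial_y+\frac12x^2\partial_w$ be orthonormal. This is the Martinet structure. It has step at most three, and it is contact where $x\ne0$. The coframing of \cite{CM} satisfies $d\eta^3\equiv\eta^1\wedge\eta^2$ modulo $\eta^3$, which forces
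\[
\eta^3=\pm\frac1x\Big(dw-\frac12x^2\,dy\Big).
\]
Thus the coframing has a pole along $x=0$, although the metric is smooth there.
\end{example}

The known solutions in other dimensions also assume some regularity. The case $D=T\cX$ is due to Chern \cite{Chern}, and Engel distributions were treated by Clelland, Moseley and Wilkens \cite{CMW}. For sub-Riemannian metrics, Morimoto \cite{Mor} constructed a canonical Cartan connection when $D$ is equiregular and the metric symbol is constant; see also Grong \cite{Grong} and Grong and Slov\'ak \cite{GS}. Beschastnyi, Cattafi and Mestre \cite{BCM} have recently treated variable symbols in corank one, under conditions on the way the symbol varies. Doubrov and Zelenko \cite{DZ} obtain canonical frames for sub-Riemannian and sub-Finsler structures from Jacobi curves whose flag symbol is constant. Bekkara and Zeghib \cite{BZ} observe that sub-Riemannian metrics give rise to rigid geometric structures in generic cases.

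In this paper we will make no assumption on $D$ beyond the definition above. The growth vector may jump on an arbitrarily complicated set, and abnormal geodesics are allowed. Our results are the following.
\begin{enumerate}
\item Every micro-local sub-Finsler structure has a canonical smooth coframing on a principal bundle $\cB\to\Sigma$. It depends on a jet of $\Sigma$ of bounded order, and it solves the equivalence problem (Theorem \ref{main1}).
\item Every sub-Riemannian metric has a canonical smooth extension to a Riemannian metric (Theorem \ref{extension}). As a result, every sub-Finsler metric has a canonical smooth coframing on a principal bundle over $\Sigma$ with the compact group $O(s-1)\times O(n-s)$ (Theorem \ref{main2}). For $n=3$, $s=2$ this is a finite cover of $\Sigma$, whether or not $D$ is contact.
\item For $s=3$ and each $n\ge4$, no solution can both be micro-local and have compact structure group (Theorem \ref{sharp}). So (1) and (2) cannot be merged.
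\end{enumerate}
To our knowledge, (1) and (2) are new even for sub-Riemannian metrics. We do not claim that the coframings are Cartan connections, or that they agree with the earlier ones in the regular cases. The orders of the jets involved depend only on $n,s,r$, but our proofs do not compute them.

Sections \ref{frames} and \ref{jacobi} collect background. In Section \ref{equiv} we replace the normalization of torsion, which requires constant ranks, by a linear map built from Jacobi fields which is always injective. Section \ref{models} proves an a priori bound for sub-Riemannian isometries, and Section \ref{compact} turns that bound into a reduction of the structure group. Section \ref{symm} concerns symmetries.

\section{Review of frames and coframings}\label{frames}

The facts about frame bundles recalled here can be found in \cite{Kob}. Repeated indices are summed.

A \emph{$2$-frame} at $x\in\cX$ is the $2$-jet $z$ of a chart $\zeta:(\cX,x)\to(\R^n,0)$. Its underlying frame is $e_i=\partial/\partial\zeta^i|_x$. Let $\pi:\cP\to\cX$ be the bundle of $2$-frames. In local coordinates $z=(x,a,a')$, where $a$ and $a'$ are the first and second derivatives of $\zeta$ at $x$. The forms
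\[
\theta=a\,dx,\qquad \w=\big(a'(dx,\cdot)-da\big)a^{-1}
\]
take values in $\R^n$ and $\mathfrak{gl}(n,\R)$, and they do not depend on the coordinates. Along the fibers of $\pi$ we have $de_j=e_i\,\w^i_j$.

Let $V$ be the space of symmetric bilinear maps $\R^n\times\R^n\to\R^n$. For $\Gamma\in V$, let $\Gamma\cdot z$ be the $2$-jet of $\zeta+\frac12\Gamma(\zeta,\zeta)$. This action of $V$ is simply transitive on the $2$-frames with a given underlying frame.

A framing $Y_1,\dots,Y_n$ near $x$ defines \emph{exponential coordinates} $y\mapsto\exp(y^iY_i)(x)$. The next lemma is classical when $d=n$. In general it is the formal part of the scaling method of \cite{NSW,SS}.

\begin{lemma}\label{expcoords}
Let $Y_1,\dots,Y_d$ be vector fields near $x$ with $[Y_\mu,Y_\nu]=c^\lambda_{\mu\nu}Y_\lambda$ for smooth functions $c^\lambda_{\mu\nu}$. Suppose that $Y_1,\dots,Y_n$ is a framing and that $Y_\mu(x)=0$ for $\mu>n$. Then, in exponential coordinates, each Taylor coefficient of each $Y_\mu$ is a universal polynomial in finitely many of the numbers $Y_{i_1}\cdots Y_{i_k}c^\lambda_{\mu\nu}(x)$, where $k\geq0$ and $i_1,\dots,i_k\le n$.
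\end{lemma}

\begin{proof}
Let Latin indices run from $1$ to $n$, and write $Y_\mu=w^i_\mu Y_i$. Then $w^i_\mu(x)=\delta^i_\mu$, and expanding $[Y_j,Y_\mu]$ gives
\[
Y_jw^i_\mu=(c^\lambda_{j\mu}-w^l_\mu c^\lambda_{jl})\,w^i_\lambda .
\]
The Taylor series of a function $f$ in exponential coordinates is $\sum_k(y^iY_i)^kf(x)/k!$. Hence the Taylor coefficients of $w^i_\mu$, and those of the structure functions $C^i_{jk}=c^\lambda_{jk}w^i_\lambda$ of the framing, are polynomials of the required kind. Let $\eta^i=\eta^i_j\,dy^j$ be the dual coframing. The radial field $R=y^j\partial/\partial y^j$ equals $y^jY_j$, so Cartan's formula for the Lie derivative gives
\[
(R+1)\eta^i_j=\delta^i_j-C^i_{lk}\,y^l\eta^k_j .
\]
This determines the Taylor coefficients of $\eta^i_j$ recursively, starting from $\eta^i_j(0)=\delta^i_j$. Inverting this matrix of series completes the proof.
\end{proof}

In particular, two analytic coframings are equivalent near two points if their structure functions and all the iterated coframe derivatives of these agree at those points. For the corresponding theory of smooth coframings, see \cite{Olver}.

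\section{Review of normal geodesics and Jacobi curves}\label{jacobi}

The use of Jacobi curves as a source of invariants is due to Agrachev and Gamkrelidze \cite{AG}; see also \cite{ABR,ZL}. We need only their description by matrices.

Let $\Sigma$ be a micro-local sub-Finsler structure and let $u\in\Sigma$. The Legendre map $v\mapsto g_v(v,\cdot)$ is a diffeomorphism from a neighborhood of $u$ in $D$ to an open subset of $D^*$. For $v$ in this neighborhood and $p\in T^*\cX$ with $p|_D=g_v(v,\cdot)$, set $H(p)=\frac12F(v)^2$. The trajectories of the Hamiltonian flow $e^{t\vec H}$ project to the \emph{normal geodesics}. The fiberwise Hessian of $H$ is $g_v^{-1}$. So in coordinates, if the columns of the $n\times s$ matrix $X$ are a basis of $D$, then
\begin{equation}\label{hess}
H_{pp}=Xcc^TX^T
\end{equation}
for a smooth invertible $s\times s$ matrix $c$.

Choose a chart centered at the base point of $u$, and a covector $p_0$ there with $p_0|_D=g_u(u,\cdot)$. For $(t,p)$ near $(0,p_0)$, let $x(t,p)$ be the base point of $e^{t\vec H}(0,p)$. Write the derivative of $e^{t\vec H}$ at $(0,p)$ in blocks as $\left[\begin{smallmatrix}A&B\\ C&E\end{smallmatrix}\right]$, so that $B=\partial x/\partial p$. The \emph{Jacobi matrix} is the germ
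\[
S(t,p)=A^{-1}B .
\]
Because the flow is symplectic, $S$ is symmetric and $E-CS=(A^T)^{-1}$. The linearized equations $\dot A=H_{px}A+H_{pp}C$ and $\dot B=H_{px}B+H_{pp}E$ give $\dot S=A^{-1}H_{pp}(E-CS)$. By \eqref{hess},
\begin{equation}\label{Sdot}
S(0,p)=0,\qquad \dot S=WW^T,\qquad W=A^{-1}X(x(t,p))\,c,
\end{equation}
where $c$ is evaluated along the trajectory.

The subspace $\{\delta x=-S\,\delta p\}$ is the kernel of the derivative of $e^{t\vec H}$ followed by projection to $\cX$, so it is independent of the chart. Under a change of chart $x'=x+\frac12\Gamma(x,x)+O(|x|^3)$, tangent vectors at $(0,p)$ transform by $\delta x=\delta x'$ and $\delta p=\delta p'+\Gamma_p\,\delta x'$, where $(\Gamma_p)_{jk}=p_i\Gamma^i_{jk}$. The new Jacobi matrix is therefore $S'=(I+S\Gamma_p)^{-1}S$. Equivalently,
\begin{equation}\label{transf}
S-S'=S\,\Gamma_p\,S'.
\end{equation}
In particular, $S$ depends only on the $2$-jet of the chart.

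Now let $M$ be a sub-Riemannian manifold whose metric is the restriction of a complete Riemannian metric. Let $\exp_x:T_x^*M\to M$ send $p$ to the base point of $e^{\vec H}(p)$. A point $y$ is \emph{smooth} for $x$ if $y=\exp_x(p)$ for a regular point $p$ of $\exp_x$, and $t\mapsto\exp_x(tp)$, $0\le t\le 1$, is the only length minimizer from $x$ to $y$.

\begin{theorem}[Agrachev {\cite[Theorem 1]{Agr}}]\label{agr}
If $M$ is connected, the smooth points for $x$ form an open dense subset of $M$.
\end{theorem}

\section{The micro-local equivalence problem}\label{equiv}

Let $\Sigma$ be a micro-local sub-Finsler structure. We call a frame, or a $2$-frame lying over it, \emph{adapted} if $u=e_1$ belongs to $\Sigma$ and $e_1,\dots,e_s$ is a $g_u$-orthonormal basis of $D_x$. The adapted $2$-frames form a principal bundle $\cB\to\Sigma$. Its group consists of the $2$-jets of diffeomorphisms of $(\R^n,0)$ with linear part in
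\[
\begin{bmatrix}1&0&*\\0&O(s-1)&*\\0&0&GL(n-s)\end{bmatrix}.
\]
For $z\in\cB$, the covector $p_0=d\zeta^1=(1,0,\dots,0)$ restricts to $g_u(u,\cdot)$ on $D_x$. So $z$ determines a Jacobi matrix $S_z$, which is a germ at $(0,p_0)$.

The order to which $\det S_z$ vanishes can jump with $z$. What matters is that it is bounded. For sub-Riemannian metrics this is related to the existence of ample geodesics \cite{ABR}. Here we need a statement which is uniform and micro-local, and we prove it algebraically.

\begin{lemma}\label{nondeg}
There is an integer $m=m(n,s,r)$ such that, for every $\Sigma$ and every $z\in\cB$, the function $\det S_z(t,p)$ has a nonzero Taylor coefficient of order at most $m$ at $(0,p_0)$.
\end{lemma}

\begin{proof}
Suppose not, and choose for each $k$ an example in which the $k$-jet of $\det S$ vanishes. Put $q=p-p_0$. Let $\K$ be the ultrapower of $\R$ by a nonprincipal ultrafilter on the set of indices $k$. It is an ordered field. Taking the class in $\K$ of each sequence of Taylor coefficients, we obtain formal vector fields $X_1,\dots,X_s$ on $\K^n$ and matrices $x,A,B,S,W,c$ over $\K[[t,q]]$.

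Each coefficient of a product, or of a composition with the series $x$ (which has no constant term), involves only finitely many coefficients of the data. So the identities $B=\partial x/\partial q$, $AS=B$, $S=S^T$ and \eqref{Sdot} remain valid, and $A$ and $c$ remain invertible. The brackets of the $X_i$ of length at most $r$ span $\K^n$ at the origin, since one of finitely many minors is nonzero for a set of $k$ belonging to the ultrafilter. Finally, $\det S=0$. We show that these properties are contradictory.

Let $w\in\K[[t,q]]^n$ satisfy $Sw=0$, and set
\[
v(\tau,t,q)=W(\tau t,q)^Tw(t,q).
\]
This is a series in $(t,q)$ with coefficients in $\K[\tau]^s$. By \eqref{Sdot},
\[
0=w^TSw=t\int_0^1v^Tv\,d\tau,
\]
where polynomials in $\tau$ are integrated formally. Suppose that $v\ne0$. Take the smallest monomial in $(t,q)$ occurring in $v$, for a graded lexicographic order, and let $v_0(\tau)$ be its coefficient. The square of that monomial occurs in the integral with coefficient $\int_0^1v_0^Tv_0\,d\tau$. This is positive in $\K$, as one sees by expanding $v_0$ in orthogonal polynomials with rational coefficients. So $v=0$, and setting $\tau=1$ gives $W^Tw=0$.

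Let $Q$ be the fraction field of $\K[[t,q]]$. We have shown that $\ker S\subset\ker W^T$ over $Q$. Since $S$ is symmetric, the image of $W$ lies in that of $S$. Multiplying by $A$, we find that each $X_i\circ x$ lies in the image of $\partial x/\partial q$. Hence there are derivations $Z_i$ in the $Q$-span of the $\partial/\partial q_j$ with
\[
Z_i(f\circ x)=(X_if)\circ x
\]
for every formal series $f$. The commutators of the $Z_i$ lie in the same span, and they are related in the same way to the brackets of the $X_i$. Thus every bracket, composed with $x$, lies in the image of $B=\partial x/\partial q$. These vectors span $Q^n$, because some minor formed from them has nonzero constant term. So $\det B\ne0$, contradicting $\det S=0$.
\end{proof}

Fix the least such $m$, and set $\ell=2m+1$. Let $J$ be the space of $\ell$-jets at $(0,p_0)$ of symmetric matrix functions of $(t,p)$. Let $J^\circ\subset J$ be the open set on which the $m$-jet of the determinant is nonzero. We give $V$, $J$ and all other spaces of jets the Euclidean norms defined by their coefficients. By Lemma \ref{nondeg} we have a canonical smooth map
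\[
\sigma:\cB\to J^\circ,\qquad\sigma(z)=j^\ell S_z .
\]

\begin{lemma}\label{inj}
For $S,S'\in J^\circ$, the linear map $V\to J$, $\Gamma\mapsto j^\ell(S\Gamma_pS')$, is injective. Consequently, if $S_k$ and $S_k'$ converge in $J^\circ$ and satisfy \eqref{transf} to order $\ell$ with $\Gamma=\Gamma_k$, then $\Gamma_k$ converges.
\end{lemma}

\begin{proof}
Represent $S,S'$ by polynomials. If the $\ell$-jet of $S\Gamma_pS'$ vanishes, then so does that of
\[
\operatorname{adj}(S)\,S\Gamma_pS'\operatorname{adj}(S')=(\det S)(\det S')\,\Gamma_p .
\]
But for $\Gamma\neq0$ the right side has a nonzero Taylor coefficient of order at most $2m+1$, since $\Gamma_p$ is linear in $p$. The second assertion follows because the left inverse $(T^*T)^{-1}T^*$ of an injective linear map $T$ depends continuously on $T$.
\end{proof}

For $z\in\cB$ define $T_z:V\to J$ by $T_z\Gamma=-j^\ell(S_z\Gamma_pS_z)$, and define a $V$-valued $1$-form on $\cB$ by
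\[
\psi=T_z^*\,d\sigma .
\]

\begin{theorem}\label{main1}
For every micro-local sub-Finsler structure $\Sigma$, the forms
\begin{equation}\label{coframe}
\theta^i,\qquad \w^i_j\ \ (j<i\le s),\qquad \w^i_j\ \ (j>s),\qquad\text{and the components of }\psi
\end{equation}
are a canonical smooth coframing on $\cB$. Above $u\in\Sigma$ it depends only on a jet of $\Sigma$ at $u$, of order bounded in terms of $n,s,r$. It is analytic if $\Sigma$ is analytic.

The germs of $\Sigma$ at $u$ and of $\Sigma'$ at $u'$ are equivalent if and only if the coframings are equivalent near some points $z,z'$ above $u,u'$. For analytic structures, this happens if and only if the structure functions and all their coframe derivatives agree at some such $z,z'$.
\end{theorem}

\begin{proof}
The number of forms in \eqref{coframe} is $n+\frac12s(s-1)+n(n-s)+\dim V=\dim\cB$. Suppose that they all vanish on $\xi\in T_z\cB$. Since $\theta(\xi)=0$, the base point is stationary, and $de_1(\xi)$ lies in $T_u\Sigma_x=\operatorname{span}(e_2,\dots,e_s)$. The equations $\w^i_1(\xi)=0$, $2\le i\le s$, then give $de_1(\xi)=0$. So $g_u$ is stationary as well. It follows that the block $(\w^i_j(\xi))_{i,j\le s}$ is skew, and hence zero. The entries with $j\le s<i$ vanish because $e_j\in D_x$. Thus $\w(\xi)=0$, and $\xi$ is tangent to a curve $\tau\mapsto(\tau\Gamma)\cdot z$. By \eqref{transf}, $d\sigma(\xi)=T_z\Gamma$, so $0=\psi(\xi)=T_z^*T_z\Gamma$. Lemma \ref{inj} gives $\Gamma=0$. Therefore \eqref{coframe} is a coframing.

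The Taylor coefficients of $S_z$ are universal polynomials in those of $H$ in the chart $\zeta$. This gives the assertions about jets and analyticity.

An equivalence of germs lifts to the $2$-frames and preserves $\cB$, $\theta$, $\w$ and $\sigma$, so it preserves the coframing. Conversely, let $\Psi$ be a local equivalence of the coframings with $\Psi(z)=z'$. Since $\ker\theta=\ker d\pi$, it covers a local diffeomorphism $\Phi:\cX\to\cX'$. The equation $\Psi^*\theta'=\theta$ says that $\Psi$ acts on underlying frames by $\Phi_*$. Applying this to $e_1$, we see that $\Phi_*$ maps a neighborhood of $u$ in $\Sigma$ onto a neighborhood of $u'$ in $\Sigma'$. The last assertion follows from Lemma \ref{expcoords}, applied to the dual framings.
\end{proof}

\section{Nilpotent models and a bound for isometries}\label{models}

Our next aim is to reduce the structure group to a compact one. For this we must bound the derivative of an isometry in terms of finite jets of its source and target, uniformly near singular points. We do so first for a compact family of models, and then in general by rescaling. All structures in this section are sub-Riemannian.

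\subsection{Normal coordinates}

Let $h$ be the cometric, so that $H(p)=\frac12h(p,p)$. Let $E_1,\dots,E_n$ be the vector fields on $\cB$ dual to $\theta^1,\dots,\theta^n$ in the coframing \eqref{coframe}. For $z\in\cB$, set
\[
\kappa_z(y)=\pi\big(\exp(y^iE_i)(z)\big),\qquad h_z=\kappa_z^*h .
\]
The derivative of $\kappa_z$ at $0$ is the frame underlying $z$. So $h_z$ is a germ of a cometric at $0\in\R^n$, with $h_z(0)=I_s\oplus0$. If an isometry carries $z$ to $z'$, then $h_z=h_{z'}$. If $h$ is analytic, then so are $\kappa_z$ and $h_z$.

\begin{lemma}\label{rational}
In local coordinates, each Taylor coefficient of $h_z$ is a universal rational function of $a$, $a'$ and finitely many derivatives of $h$ at $x$, whose denominator does not vanish when $z=(x,a,a')\in\cB$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the algebra of polynomials in $a$, $a'$, $1/\det a$ and the derivatives of $h$ at $x$. Since $H$ is now defined on all of $T^*\cX$, the formulas for $\sigma$ and $\psi$ make sense on all of $\cP$, with coefficients in $\mathcal A$. The map $z\mapsto a\,h(x)\,a^T$ is a submersion onto the manifold of positive semidefinite matrices of rank $s$, and $\cB$ is one of its fibers. So $E_i(z)$ is the unique solution of a linear system, which says that it annihilates $d(aha^T)$ and has prescribed values on the forms \eqref{coframe}.

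The matrix $L$ of this system has entries in $\mathcal A$ and is injective along $\cB$. Solving by $(L^TL)^{-1}L^T$, we see that the components of $E_i$ lie in $\mathcal A[1/\det L^TL]$. This algebra is preserved by differentiation along the $E_i$. Hence it contains the Taylor coefficients of $\kappa_z-x$, and also those of $h_z$, because $d\kappa_z(0)=a^{-1}$.
\end{proof}

\subsection{The models}

Let $\fg=\fg_1\oplus\dots\oplus\fg_r$ be the free nilpotent Lie algebra of step $r$ generated by $\fg_1=\R^s$. Put $d=\dim\fg$, and let $G$ be the simply connected group with Lie algebra $\fg$. We give $\fg$ the inner product induced from the tensor algebra of $\R^s$. The $\fg_j$ are then orthogonal, and $O(s)$ acts by orthogonal automorphisms.

Let $\cK$ be the compact set of orthonormal bases $b=(b_1,\dots,b_d)$ of $\fg$ for which $\fh=\operatorname{span}(b_{n+1},\dots,b_d)$ is a subalgebra contained in $[\fg,\fg]$. We do not require $\fh$ to be graded. For $b\in\cK$, the \emph{model} $M_b$ is the simply connected analytic $n$-manifold $\exp(\fh)\backslash G$, with the identity coset $o$ as base point.

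Each $\alpha\in\fg$ induces a vector field $Y_\alpha$ on $M_b$ through the right action of $G$. The fields induced by the $s$ generators are everywhere independent, because $\fh\subset[\fg,\fg]$, and we declare them orthonormal. This structure has step at most $r$. It is the restriction of a complete Riemannian metric, namely the quotient of the left-invariant metric on $G$. Its Hamiltonian flow is complete, since geodesics have constant speed and the functions $p(Y_\alpha)$ satisfy a linear system with bounded coefficients along them.

Near $o$ we always use the exponential coordinates $y\mapsto o\cdot\exp(y^1b_1+\dots+y^nb_n)$. By Lemma \ref{expcoords}, the Taylor coefficients of the $Y_\alpha$ in these coordinates are polynomials in $b$.

\begin{lemma}\label{noether}
There is an integer $N_0$ with the following property. Let $z,z'$ be adapted $2$-frames at the base points of two models. If $h_z$ and $h_{z'}$ have the same $N_0$-jet, then $\kappa_{z'}\circ\kappa_z^{-1}$ is a germ of an analytic isometry.
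\end{lemma}

\begin{proof}
By Lemma \ref{rational}, the equality of any one Taylor coefficient of $h_z$ with that of $h_{z'}$ is a polynomial equation in the finitely many variables $(b,z,b',z')$. By Hilbert's basis theorem, finitely many of these equations imply all the others. Both germs are analytic, so they are then equal.
\end{proof}

The next lemma is the analogue of Myers' extension theorem in Riemannian geometry; see \cite[Chapter VI]{KN}.

\begin{lemma}\label{myers}
Every germ of an analytic isometry between models $M$ and $M'$ extends to a global isometry.
\end{lemma}

\begin{proof}
We first show that such a germ can be continued along every normal geodesic. Let $\varphi$ be an analytic isometry defined on an open set $U$, and let $\Phi$ be its cotangent lift. Set
\[
\Phi_t=e^{t\vec H'}\circ\Phi\circ e^{-t\vec H}\quad\text{on }e^{t\vec H}(T^*U).
\]
The Liouville form $\lambda$ satisfies $(e^{t\vec H})^*\lambda=\lambda+t\,dH$. Hence $\Phi_t^*\lambda'=\lambda$, and clearly $H'\circ\Phi_t=H$.

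Fix $p\in T^*U$. For small $t$ we have $\Phi_t=\Phi$ near $e^{t\vec H}(p)$, so the derivative of $\Phi_t$ at that point maps the vertical subspace to the vertical subspace. This condition is analytic in $t$, so it holds for all $t$. Since $p$ is arbitrary, $\Phi_t$ locally covers a diffeomorphism $\varphi_t$. It preserves the Liouville form and the Hamiltonian, so it is locally the cotangent lift of $\varphi_t$, and $\varphi_t$ is an isometry. For $t$ near $t_0$ we have $\Phi_t=\Phi_{t_0}$ near $e^{t\vec H}(p)$. Thus the germs $\varphi_t$ continue $\varphi$ along the geodesic with initial covector $p$.

Let $\Omega$ be the component of the given germ in the space of germs of analytic isometries from $M$ to $M'$. It is Hausdorff, the source map $\Omega\to M$ is a local diffeomorphism, and we have just shown that normal geodesics lift to $\Omega$ from any point above their initial point.

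Let $x\in M$, and choose a smooth point $x_1$ for $x$. Conjugacy along a geodesic is a symmetric relation, so $x$ is the image of a regular point of $\exp_{x_1}$. Hence $x_1$ is joined to the points $y$ of a neighborhood of $x$ by normal geodesics $\gamma_y$ depending smoothly on $y$. Each point of $\Omega$ above $x_1$ defines a continuous section over this neighborhood, by lifting the $\gamma_y$. Lifting the reversed geodesics shows that each point above $y$ lies on exactly one of these sections. So $\Omega\to M$ is a covering, and therefore a diffeomorphism.

Thus $\varphi$ extends to $M$. In the same way $\varphi^{-1}$ extends to $M'$, and the two extensions are inverse to each other by analyticity.
\end{proof}

Smooth points were used to study isometries by Le Donne and Ottazzi \cite{LO}. We use their stability under perturbation (compare \cite[Lemma 2]{Agr}) to obtain a uniform bound.

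\begin{lemma}\label{apriori}
There is a constant $K\ge1$ such that every germ of an analytic isometry $\varphi:(M_b,o)\to(M_{b'},o)$, with $b,b'\in\cK$, satisfies $\|d\varphi(o)\|\le K$.
\end{lemma}

\begin{proof}
Suppose that $\varphi_k:M_k\to M_k'$ are such isometries with $\|d\varphi_k(o)\|\to\infty$. By Lemma \ref{myers} they are global, so they preserve distance. We may assume that the bases defining $M_k,M_k'$ converge in $\cK$ to bases defining models $M,M'$.

By compactness of $\cK$, the map
\[
y\in\R^d\ \longmapsto\ \exp\Big(\sum_{\mu>n}y^\mu b_\mu\Big)\exp\Big(\sum_{i\le n}y^ib_i\Big)\in G
\]
is an embedding on a ball independent of $b$. Since $\exp:\fg\to G$ is a diffeomorphism, it follows that the exponential coordinates of all models are valid on one ball $U\subset\R^n$. The fields $Y_\alpha$ depend continuously on $b$ in $C^\infty(U)$. We work so close to $o$ that all the minimizers below stay in a fixed compact subset of $U$.

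Describe horizontal curves by their controls in $L^2([0,1],\R^s)$. We use two standard facts (see \cite[Chapters 3 and 8]{ABB}). If the vector fields converge smoothly and the controls converge weakly, then the curves converge uniformly. If the controls converge strongly, then the derivatives of the endpoint maps converge too.

Near $o$ the distance of each model satisfies
\[
C^{-1}|y-y'|\le\dist(y,y')\le\dist_G\big(\exp(y^ib_i),\exp(y'^ib_i)\big),
\]
where $C$ is independent of $b$ and $\dist_G$ is the sub-Riemannian distance of $G$. So the distance functions are equicontinuous, and so are the maps $\varphi_k$. Moreover $\dist_{M_k}\to\dist_M$ uniformly near $o$. Indeed, the lower bound follows by taking weak limits of minimizing controls, and the upper bound follows by using a minimizing control of $M$ in $M_k$ and applying equicontinuity. The same holds for $M_k'$.

After passing to a subsequence, $\varphi_k$ therefore converges uniformly near $o$ to a distance-preserving map $\varphi$. This map is open, by invariance of domain. By Theorem \ref{agr}, there is a nonempty open set $O$ near $o$ such that $O$ and $\varphi(O)$ consist of smooth points for $o$, in $M$ and $M'$ respectively.

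Let $y$ be a smooth point of $M$ near $o$. Let $v$ be the control of its minimizer and $p(y)$ the initial covector. Let $y_k\to y$, and let $v_k$ be the control of a constant-speed minimizer from $o$ to $y_k$ in $M_k$. We claim that for large $k$ this minimizer has a unique normal lift, and that its initial covector tends to $p(y)$.

We have $\|v_k\|\to\|v\|$, and any weak limit of the $v_k$ steers $o$ to $y$ in $M$. By uniqueness of the minimizer, $v_k\to v$ strongly. So the derivatives $L_k$ of the endpoint maps at $v_k$ converge to the derivative $L$ at $v$. The map $L$ is onto, because $p(y)$ is a regular point of $\exp_o$. Hence for large $k$ the Lagrange multiplier equation $\lambda_k\circ L_k=\langle v_k,\cdot\rangle$ has a unique solution, and $\lambda_k$ converges to the multiplier of $v$. These multipliers are the final covectors of the normal lifts, which proves the claim.

The claim holds equally for $M'$, with covectors $p'(y')$. Applied to a constant sequence of models, it shows that $p'$ is continuous. Since $p'$ is also injective, $p'(\varphi(O))$ is open, and so it contains a basis.

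Finally, let $y\in O$. Apply the claim to a minimizer from $o$ to $y$ in $M_k$, and to its image under $\varphi_k$. Their initial covectors satisfy
\[
p_k=d\varphi_k(o)^Tp_k',\qquad p_k\to p(y),\qquad p_k'\to p'(\varphi(y)).
\]
Choosing $n$ points $y$ for which the $p'(\varphi(y))$ form a basis, we conclude that $d\varphi_k(o)$ converges. This is a contradiction.
\end{proof}

\subsection{Rescaling}

A \emph{framed germ} is an $s$-tuple $X=(X_1,\dots,X_s)$ of germs of vector fields at $0\in\R^n$ which are independent and have step at most $r$. We regard it as an orthonormal frame. For $\alpha\in\fg_j$, let $X_\alpha$ be the corresponding Lie polynomial in the $X_i$, and extend linearly to $\fg$. The map $\alpha\mapsto X_\alpha(0)$ is onto, so
\[
|p|_X=\max_{|\alpha|=1}p(X_\alpha(0))
\]
is a Euclidean norm on $T_0^*\R^n$. Note that $(\eps X)_\alpha=\eps^jX_\alpha$ for $\alpha\in\fg_j$.

Call a sequence of framed germs \emph{$N$-convergent} if its $N$-jets converge to the $N$-jet of a framed germ. The following lemma is a version for jets of the nilpotent approximations of \cite{RS,NSW}.

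\begin{lemma}\label{blowup}
For each $N_1$ there is an $N\ge 2r$ with the following property. Let $X^k$ be $N$-convergent, and let $\eps_k\to0^+$. Then, along a subsequence, there are coordinates centered at $0$ in which $|\cdot|_{\eps_kX^k}$ is the standard norm and the $N_1$-jets of $\eps_kX^k$ converge to the $N_1$-jet of the frame of a model.
\end{lemma}

\begin{proof}
Write $X=X^k$, $\eps=\eps_k$ and $Y=\eps X$. Let $\alpha,\beta,\gamma$ run through a fixed homogeneous basis of $\fg$. If $\deg\alpha+\deg\beta\le r$, then $[Y_\alpha,Y_\beta]=Y_{[\alpha,\beta]}$. Otherwise $[\alpha,\beta]=0$, and we can write $[X_\alpha,X_\beta]=\sum f^\gamma X_\gamma$, where the $(N-2r)$-jets of the $f^\gamma$ are bounded in $k$. Then
\[
[Y_\alpha,Y_\beta]=\sum_\gamma\eps^{\deg\alpha+\deg\beta-\deg\gamma}f^\gamma\,Y_\gamma,
\]
and every exponent here is positive.

Choose an orthonormal basis $b^k$ of $\fg$ whose last $d-n$ vectors span the kernel of $\alpha\mapsto Y_\alpha(0)$. Pass to a subsequence with $b^k\to b$. The fields $Y_\mu=Y_{b^k_\mu}$ satisfy the hypotheses of Lemma \ref{expcoords}. By the preceding paragraph, the numbers $c^\lambda_{\mu\nu}(0)$ tend to the structure constants of $\fg$ in the basis $b$, and the iterated derivatives of orders $1$ to $N-2r$ tend to zero.

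For $\mu,\nu>n$ the bracket $[Y_\mu,Y_\nu]$ vanishes at $0$, so $c^i_{\mu\nu}(0)=0$ for $i\le n$. Hence $b_{n+1},\dots,b_d$ span a subalgebra. If $\alpha$ is a unit vector with $Y_\alpha(0)=0$, and $\alpha_1$ is its component in $\fg_1$, then $X_{\alpha_1}(0)=O(\eps)$, and so $\alpha_1=O(\eps)$. The subalgebra therefore lies in $[\fg,\fg]$, and $b\in\cK$.

Now use the exponential coordinates of $Y_1,\dots,Y_n$. In these coordinates $|\cdot|_Y$ is the standard norm. If $N$ is large enough in terms of $N_1$, then Lemma \ref{expcoords} shows that the $N_1$-jets of the $Y_\mu$ converge to those of the corresponding fields on $M_b$.
\end{proof}

\begin{proposition}\label{key}
There is an integer $N=N(n,s,r)\ge r$ with the following property. Let $X^k$ and $X'^k$ be $N$-convergent sequences of framed germs, and let $\varphi_k$ be germs of smooth isometries between the corresponding metrics, fixing $0$. Then $d\varphi_k(0)$ and $d\varphi_k(0)^{-1}$ are bounded.
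\end{proposition}

\begin{proof}
By Lemma \ref{rational}, we can choose $N_1$ so that $\sigma(z)$ and the $N_0$-jet of $h_z$ are continuous functions of $z$ and the $N_1$-jet of an orthonormal frame. Take $N$ from Lemma \ref{blowup}.

Use $\varphi_k$ to identify the two cotangent spaces at $0$. For $0<\eps\le1$, let $\rho_k(\eps)\ge1$ be the least number $\rho$ such that
\[
\rho^{-1}|\cdot|_{\eps X^k}\le|\cdot|_{\eps X'^k}\le\rho\,|\cdot|_{\eps X^k}.
\]
This is continuous in $\eps$. We must show that $\rho_k(1)$ is bounded. Since $\eps^r|p|_X\le|p|_{\eps X}\le\eps|p|_X$, we have
\begin{equation}\label{rho}
\rho_k(1)\le\eps^{1-r}\rho_k(\eps).
\end{equation}

We claim that $\rho_k(\eps)\to1$ as $\eps\to0$, for each fixed $k$. Drop the index $k$, and identify the two germs by $\varphi$. Then $X'$ is obtained from $X$ by a function with values in $O(s)$. A constant rotation does not change the norms, so we may assume that $X'(0)=X(0)$. By the Leibniz rule, $X'_\alpha(0)=X_{\alpha+T\alpha}(0)$ for a linear map $T:\fg\to\fg$ which strictly lowers degree. Hence $(\eps X')_\alpha(0)=(\eps X)_{\alpha+T_\eps\alpha}(0)$ with $T_\eps=O(\eps)$, which proves the claim.

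Suppose now that $\rho_k(1)\to\infty$ along a subsequence. By the claim we can choose $\eps_k$ with
\[
\rho_k(\eps_k)=K+1,
\]
where $K$ is the constant of Lemma \ref{apriori}. By \eqref{rho}, $\eps_k\to0$. Apply Lemma \ref{blowup} to both sequences, and from now on use the rescaled metrics and the new coordinates. Their $N_1$-jets converge to those of models $M$ and $M'$. Each $\varphi_k$ is still an isometry. Along a further subsequence $d\varphi_k(0)\to L$, where
\begin{equation}\label{L}
\max(\|L\|,\|L^{-1}\|)=K+1 .
\end{equation}

Choose adapted $2$-frames $z_k$ at $0$ for $\eps_kX^k$ which converge to an adapted $2$-frame $z$ of $M$. Let $z_k'$ be the image of $z_k$ under $\varphi_k$. Write $z_k'=\Gamma_k\cdot z_k''$, where $z_k''$ is the $2$-jet of a linear chart. The $z_k''$ converge to an adapted $2$-frame of $M'$, so $\sigma(z_k'')$ converges in $J^\circ$. The sequence $\sigma(z_k')=\sigma(z_k)$ also converges in $J^\circ$. By Lemma \ref{inj}, $\Gamma_k$ converges. Thus $z_k'$ converges to an adapted $2$-frame $z'$ of $M'$.

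Since $h_{z_k}=h_{z_k'}$, the germs $h_z$ and $h_{z'}$ have the same $N_0$-jet. By Lemma \ref{noether}, $\kappa_{z'}\circ\kappa_z^{-1}$ is an analytic isometry between the models, and its derivative at $o$ is $L$. Lemma \ref{apriori}, applied to this isometry and its inverse, contradicts \eqref{L}.
\end{proof}

\section{Reduction to a compact structure group}\label{compact}

We continue for the moment with a sub-Riemannian metric. In this case $\pi:\cB\to\cX$ is also a principal bundle, with group consisting of the $2$-jets whose linear part preserves $I_s\oplus0$. Fix a left Haar measure on this group. Since the group acts on the right, we obtain a canonical measure $\mu_x$ on each fiber $\cB_x$. We would like to average over $\cB_x$, but this measure is infinite. As in Palais' theory of proper actions \cite{Palais}, we need a cutoff, and Proposition \ref{key} supplies a canonical one.

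For $z\in\cB$, let $P$ be the matrix formed by the first $s$ columns of $h_z$, and let $P_0$ be its upper $s\times s$ block. Since $h_z$ has rank $s$ and $P_0(0)=I_s$, we have $h_z=PP_0^{-1}P^T$. So the columns of $X^z=PP_0^{-1/2}$ are an orthonormal frame for $h_z$, equal to $\partial_1,\dots,\partial_s$ at the origin. Let $\Delta(z)>0$ be the determinant of the quadratic form $|\cdot|^2_{X^z}$. With the least $N$ allowed in Proposition \ref{key}, define
\[
\nu(z)=|j^NX^z|^2+\frac1{\Delta(z)}+|\sigma(z)|^2+\frac1{|j^m\det S_z|^2}.
\]
This is a canonical, smooth, positive function on $\cB$.

\begin{lemma}\label{proper}
The map $(\pi,\nu):\cB\to\cX\times\R$ is proper.
\end{lemma}

\begin{proof}
Suppose that $x_k=\pi(z_k)\to x$ and that $\nu(z_k)$ is bounded. Fix coordinates and an orthonormal frame near $x$. Translating $x_k$ to the origin gives an $N$-convergent sequence $X^k$. The first two terms of $\nu$ show that a subsequence of $X^{z_k}$ is $N$-convergent. The map $\kappa_{z_k}$ is an isometry between $X^{z_k}$ and $X^k$. By Proposition \ref{key}, the frames underlying $z_k$ converge to a frame along a further subsequence.

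Write $z_k=\Gamma_k\cdot z_k''$, where $z_k''$ is the $2$-jet of an affine chart. Then $z_k''$ converges in $\cB$, so $\sigma(z''_k)$ converges in $J^\circ$. The last two terms of $\nu$ show that a subsequence of $\sigma(z_k)$ converges in $J^\circ$. By Lemma \ref{inj}, $\Gamma_k$ converges along that subsequence, and so does $z_k$.
\end{proof}

\begin{theorem}\label{extension}
Every sub-Riemannian metric of step at most $r$ has a canonical extension to a smooth Riemannian metric $\hat g$ on $\cX$. The value of $\hat g$ at $x$ depends only on a jet of the sub-Riemannian structure at $x$, of order bounded in terms of $n,s,r$.
\end{theorem}

\begin{proof}
Let $\chi(t)=te^{-1/t}$ for $t>0$ and $\chi(t)=0$ for $t\le0$, and set
\[
I(x,c)=\int_{\cB_x}\chi(c-\nu)\,d\mu_x .
\]
By Lemma \ref{proper}, the integrand has compact support, locally uniformly in $(x,c)$. So $I$ is smooth. It vanishes for $c\le0$, tends to infinity with $c$, and has $\partial I/\partial c>0$ wherever $I>0$. Hence there is a unique function $c(x)$ with $I(x,c(x))=1$, and it is smooth.

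For $z\in\cB_x$, let $g^z$ be the inner product on $T_x\cX$ for which the underlying frame is orthonormal. Define
\[
\hat g_x=\int_{\cB_x}g^z\,\chi\big(c(x)-\nu(z)\big)\,d\mu_x(z).
\]
This is smooth and positive definite. It restricts to the given metric on $D_x$, because every $g^z$ does. It is canonical because $\nu$ and $\mu_x$ are. By Lemma \ref{rational}, the restriction of $\nu$ to $\cB_x$ depends on a jet at $x$ of bounded order.
\end{proof}

In particular, the volume density of $\hat g$ is canonical and smooth across singular points, unlike Popp's volume (see \cite{GJ}).

The order of the jet must grow with $r$. Indeed, the frames $(\partial_x,\ \partial_y+c\,x^{r-1}\partial_w)$, for $c\ne0$, all have the same $(r-2)$-jet at the origin. They are carried to each other by dilations of $w$, so no canonical metric can be computed from that jet.

Now let $F$ be a sub-Finsler metric defined on all of $D$, with unit balls $\Omega_x\subset D_x$. The formula
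\[
h_x(p,p)=\frac{s+2}{\operatorname{vol}\Omega_x}\int_{\Omega_x}p(v)^2\,dv
\]
defines the cometric of a canonical sub-Riemannian metric on $D$. This is the Binet--Legendre metric \cite{MT}; its smoothness is clear in polar coordinates. Let $\hat g$ be its extension, given by Theorem \ref{extension}.

Let $\cC$ be the set of adapted frames for $\Sigma$ in which $e_{s+1},\dots,e_n$ is a $\hat g$-orthonormal basis of the $\hat g$-orthogonal complement of $D_x$. The map $e\mapsto e_1$ makes $\cC$ a principal bundle over $\Sigma$ with group $O(s-1)\times O(n-s)$. Let $\hat\w$ be the Levi-Civita connection form of $\hat g$ on the bundle of all frames, restricted to $\cC$.

\begin{theorem}\label{main2}
For every sub-Finsler metric of step at most $r$, the forms
\[
\theta^i,\qquad\hat\w^i_j\ \ (j<i\le s),\qquad\hat\w^i_j\ \ (s<j<i)
\]
are a canonical smooth coframing on $\cC$. Equivalences between two sub-Finsler metrics correspond bijectively to the diffeomorphisms $\cC\to\cC'$ which commute with $O(s-1)\times O(n-s)$ and preserve this coframing.
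\end{theorem}

\begin{proof}
The number of forms is $\dim\cC$. On $\ker\theta$ we have $de_j=e_i\hat\w^i_j$. If a vector is annihilated by the first two groups of forms, then $e_1,\dots,e_s$ are stationary along it, exactly as in the proof of Theorem \ref{main1}. The remaining vectors can then only rotate within the complement of $D_x$, and the third group of forms measures this rotation. So we have a coframing.

An equivalence preserves $\Sigma$ and $\hat g$, so it induces a map $\cC\to\cC'$ of the stated kind. Conversely, such a map $\Psi$ descends to a diffeomorphism $\Sigma\to\Sigma'$. Since $\Psi$ preserves $\ker\theta$ and the indicatrices are connected, it descends further to a diffeomorphism $\Phi:\cX\to\cX'$. The equation $\Psi^*\theta'=\theta$ gives $\Psi(e)=\Phi_*e$. Hence $\Phi_*\Sigma=\Sigma'$, and $\Phi$ induces $\Psi$.
\end{proof}

For $n=3$ and $s=2$ we obtain a coframing $(\theta^1,\theta^2,\theta^3,\hat\w^2_1)$ on a fourfold cover of $\Sigma$. In Example \ref{martinet}, with $r=3$, it is smooth across the surface $x=0$.

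\section{Symmetries and a homogeneous example}\label{symm}

Theorem \ref{main2} uses the whole of each indicatrix, through the Binet--Legendre metric. To see that this cannot be avoided, we compare the symmetries of a sub-Finsler metric with those of its germ at a point of $\Sigma$. A \emph{symmetry} is an equivalence of a structure with itself.

\subsection{Symmetries of the whole indicatrix bundle}

For equiregular sub-Riemannian manifolds, the following is known from the work of Capogna and Le Donne \cite{CL}. We record it for comparison.

\begin{proposition}\label{bound}
The symmetries of a connected sub-Finsler manifold of step at most $r$ form a Lie group which acts properly and has dimension at most $n+\frac12s(s-1)$. A symmetry which fixes $x$ and is the identity on $D_x$ is the identity.
\end{proposition}

\begin{proof}
The symmetries form a closed subgroup of the isometry group of $\hat g$. Suppose that $\Phi$ fixes $x$ and is the identity on $D_x$. By the Leibniz rule, $d\Phi(x)$ fixes the value of each bracket of horizontal fields modulo the values of shorter brackets. So it is unipotent. It is also orthogonal, so it is the identity, and therefore so is $\Phi$. The isotropy group thus embeds in $O(s)$, which gives the bound.
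\end{proof}

\subsection{Micro-local symmetries}

\begin{example}\label{jet}
Let $n=k+3$ with $k\ge1$. On $\R^n$, with coordinates $(x,y_0,\dots,y_k,w)$, let $D$ be spanned by
\[
\partial_x+\sum_{j<k}y_{j+1}\partial_{y_j},\qquad\partial_{y_k},\qquad\partial_w .
\]
These are left-invariant fields on a Carnot group of step $k+1$. For $k=1$ the group is the product of the Heisenberg group with a line. The corresponding coordinates on the fibers of $D$ are $(v_1,v_2,v_3)=(dx,dy_k,dw)$. Near the ray through $(1,0,0)$, set
\[
F=v_1\exp\Big(\frac{v_2^2-2v_1v_3}{2v_1^2}\Big).
\]
The Hessian of $\frac12F^2$ at $(1,0,0)$ is the positive definite form $g=(v_1-v_3)^2+v_2^2+v_3^2$.

The difference $F^2-g$ vanishes along the ray together with its first two derivatives. Multiply it by a homogeneous cutoff supported in a sufficiently narrow cone, and add the result to $g$. The perturbation is $C^2$-small on the unit sphere. So we obtain a left-invariant sub-Finsler metric on all of $D$ which agrees with $F$ near the ray. Let $u\in\Sigma$ be the vector $\partial_x$ at the origin.
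\end{example}

\begin{theorem}\label{sharp}
For each $n\ge4$, the germ at $u$ of the structure in Example \ref{jet} has at least $2n-2$ independent infinitesimal symmetries. It also has a family of symmetries which fix the origin, are the identity on $D_0$, and have unbounded derivatives on $T_0\R^n$.

Consequently, there is no coframing on a principal bundle with compact group over a neighborhood of $u$ such that every symmetry of this germ lifts to a symmetry of the coframing.
\end{theorem}

\begin{proof}
Let $P(x)$ be a polynomial of degree at most $2k+1$, and set $Q=P^{(k+1)}$. Let $\Phi_P$ fix $x$ and act by
\[
y_j\mapsto y_j+P^{(j)}(x),\qquad
w\mapsto w+\sum_{j=0}^k(-1)^jQ^{(j)}(x)\,y_{k-j}+\frac12\int_0^xQ^2 .
\]
This map preserves the forms $dy_j-y_{j+1}\,dx$, $j<k$, which define $D$. On $D$ the differential of the sum telescopes to $Q\,dy_k$, because $Q^{(k+1)}=0$. So $\Phi_P$ acts on $D$ by
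\[
(v_1,v_2,v_3)\mapsto\big(v_1,\ v_2+Qv_1,\ v_3+Qv_2+\tfrac12Q^2v_1\big).
\]
This preserves $v_1$ and $v_2^2-2v_1v_3$, and hence the formula for $F$. Differentiating at $P=0$ gives $2k+2$ infinitesimal symmetries of the germ. Together with $\partial_x$ and $\partial_w$, they span a space of dimension $2k+4=2n-2$.

Now take $P=\tau x^{k+2}/(k+2)!$, so that $Q=\tau x$. Then $\Phi_P$ fixes the origin and is the identity on $D_0$. It is therefore a symmetry of the germ at $u$ for every $\tau\in\R$. Its derivative at the origin sends $\partial_{y_{k-1}}$ to $\partial_{y_{k-1}}-\tau\partial_w$, which is unbounded in $\tau$.

Suppose that there were a coframing as in the statement, and declare it orthonormal. Each point of the fiber over $u$ then defines a quotient norm on $T_0\R^n$. The fiber is compact, so these norms are uniformly equivalent. The derivative of a symmetry is an isometry from one of these norms to another. The derivatives would therefore be bounded, which is a contradiction.
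\end{proof}

For $n\ge6$, the number $2n-2$ exceeds the bound $n+3$ given by Proposition \ref{bound} in rank three.

\section{Conclusion}

The bracket-generating condition is by itself enough to reduce sub-Finsler equivalence to the equivalence of coframings. One may ask for a construction which is micro-local, or for one with compact structure group, but in general not for both. Two questions remain open here. The first is to find explicit values for the integers $m$ and $N$, which would make the invariants computable near singular points. The second is whether both properties can always be achieved in rank two, as they are in the contact case \cite{CM}.

\end{document}
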